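# One-sided discrepancy of tournaments and oriented graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Zeng proved that any two tournaments of order $n$ satisfy $\operatorname{disc}^+\cdot\operatorname{disc}^-\ge cn^3$. We show that each factor is at least $n^{3/2}/2000$. Each factor is still $\Omega(n^{3/2})$ for any two oriented graphs of density at least $2/3+\varepsilon$, and the constant $2/3$ is best possible for both signs. We also improve the dependence on the densities in the product bound, for graphs and for oriented graphs. For densities up to $1/2$ the new exponents are optimal.

## 1. Introduction

Let $D,H$ be oriented graphs of order $n$ with $p\binom n2$ and $q\binom n2$ arcs. For a bijection $\pi:V(D)\to V(H)$ put
$$f(\pi)=|\pi(E(D))\cap E(H)|-\frac{pq}2\binom n2,\qquad \operatorname{disc}^+=\max_\pi f,\qquad \operatorname{disc}^-=-\min_\pi f .$$
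The mean of $f$ is zero. For undirected graphs, replace $pq/2$ by $pq$. Write $a=\min(p,1-p)$ and $b=\min(q,1-q)$. The letters $c,C$ denote positive absolute constants that may change from line to line.

### Previous results

* Spencer [9] proved that the minimum of $\operatorname{disc}^+(T,TT_n)$ over tournaments $T$ is $\Theta(n^{3/2})$, where $TT_n$ is the transitive tournament.
* Yang and Zeng [10], answering a question of Bollobás and Scott [2], proved $\operatorname{disc}^+\operatorname{disc}^-\ge cn^3$ for any two tournaments.
* For $a,b\ge16/n$, Bollobás and Scott [1] proved $\operatorname{disc}^+\operatorname{disc}^-\ge c(ab)^4n^3$ for graphs. Yang and Zeng [10] proved the bound $c(ab)^6n^3$ for oriented graphs. Their later inequality for weighted digraphs [11], combined with the count of good 4-cycles in [1], raises this to $c(ab)^4n^3$.

A product bound of order $n^3$ gives only $\Omega(n)$ for a prescribed factor. For graphs no more is true, as $K_{n/2,n/2}$ and its complement show. One-sided discrepancy is a delicate matter even for a single graph; see [7, 8].

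### New results

Our first theorem extends Spencer's lower bound to arbitrary pairs of tournaments. It implies the tournament theorem of [10], and its order is optimal by [9].

**Theorem 1.** Any two tournaments of order $n\ge2$ satisfy
$$\min(\operatorname{disc}^+,\operatorname{disc}^-)\ge n^{3/2}/2000 .$$

**Theorem 2.** Let $0<\varepsilon\le1$ and $n\ge C\varepsilon^{-2}$. Suppose the densities of two oriented graphs of order $n$ satisfy
$$2\min(p,q)-1\ge3(1-p)(1-q)+\varepsilon. \tag{1}$$
Then $\min(\operatorname{disc}^+,\operatorname{disc}^-)\ge c\varepsilon^2n^{3/2}$.

Condition (1) holds if $p,q\ge2/3+\varepsilon$. It also holds if $p=1$ and $q\ge1/2+\varepsilon$. Both thresholds are exact.

**Theorem 3.** For each of the following properties, there is a sequence of pairs of oriented graphs with $n\to\infty$ that has it:

1. $p,q\to2/3$ and $\operatorname{disc}^-=O(n)$;
2. $p,q\to2/3$ and $\operatorname{disc}^+=O(n^{4/3})$;
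3. $p=1$, $q\to1/2$ and $\operatorname{disc}^+=\operatorname{disc}^-=0$.

For general densities we improve the product bounds of [1, 10, 11].

**Theorem 4.** Let $D,H$ be two graphs, or two oriented graphs, of order $n$ with $a,b\ge16/n$. Then $\operatorname{disc}^+\operatorname{disc}^-\ge c(ab)^3n^3$. If $abn\ge C$, then moreover
$$\operatorname{disc}^+\operatorname{disc}^-\ge c\,ab\min(a,b)^2\,n^3 .$$

For $q\le p\le1/2$ the last bound is $cpq^3n^3$. Proposition 10 shows that this is sharp up to a factor $O(\log(1/q))$. When $p=q\le 1/2$, the exponent of $p$ thus drops from $12$ in [10], and $8$ in [1, 11], to the optimal value $4$.

**Credit for ideas.** Disjoint transpositions are used as in [1, 2]. Choosing some signs at random and letting the others respond is classical [4, 9]. The splitting into symmetric and skew parts, and the use of circulation around triangles, come from [10]. Positive spectral parts are used to bound positive discrepancy in [8]. The matrix behind Theorem 3(2) is the known signature matrix of the unitary equiangular lines [3, 6]; we verify the property we need.

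## 2. Reduction to a quadratic form

We use the following consequence of Hölder's inequality:
$$\mathbb E|Z|\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}. \tag{2}$$
It gives $\mathbb E|\sum c_i\epsilon_i|\ge(\sum c_i^2/3)^{1/2}$ for independent unbiased signs $\epsilon_i$. We set $\operatorname{sgn}0=0$.

Let $A$ be the adjacency matrix of $D$. Put $S_D=A+A^{\mathsf T}$ and $K_D=A-A^{\mathsf T}$, and similarly for $H$. The overlap under $\pi$ is
$$\tfrac14\sum_{u,u'}\big(S_D(u,u')S_H(\pi u,\pi u')+K_D(u,u')K_H(\pi u,\pi u')\big).$$
For undirected graphs take $S$ to be the adjacency matrix and $K=0$. The expression is then half the overlap, so we replace $f$ by $f/2$ and treat both cases together.

Let $n\ge4$ and $m=\lfloor n/2\rfloor$. A *pairing* is a sequence of $m$ disjoint ordered pairs of vertices. Choose independent uniformly random pairings $(u_j^+,u_j^-)_{j\le m}$ of $D$ and $(v_l^+,v_l^-)_{l\le m}$ of $H$. For a matrix $M$ on $V(D)$ define
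$$\partial M(j,k)=\sum_{\sigma,\tau=\pm1}\sigma\tau M(u_j^\sigma,u_k^\tau)\quad(j\ne k),\qquad \partial M(j,j)=0,$$
and likewise on $V(H)$. Then $\partial S$ is symmetric and $\partial K$ is skew-symmetric.

Elements of $[m]^2$ are called *cells*. The *cross* of a cell is the union of its row and its column. A *matching* is a set of cells in distinct rows and columns, and we identify a permutation $\phi$ of $[m]$ with the matching $\{(j,\phi j)\}$. Define
$$W\big((j,l),(k,l')\big)=\partial S_D(j,k)\,\partial S_H(l,l')+\partial K_D(j,k)\,\partial K_H(l,l').$$
This kernel is symmetric and integer-valued, and $|W|\le20$. It vanishes when the two cells share a row or a column. For $x\in[-1,1]^m$ put
$$Q_\phi(x)=\sum_{j<k}W\big((j,\phi j),(k,\phi k)\big)x_jx_k .$$
We regard $x_j$ as a value placed on the cell $(j,\phi j)$.

Given $\phi$ and $s\in\{\pm1\}^m$, map $u_j^\sigma$ to $v_{\phi j}^{\sigma s_j}$. If $n$ is odd, also match the two leftover vertices. Each term of the overlap depends on at most two signs, and expanding in $s$ gives
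$$f=f_0(\phi)+\sum_jf_j(\phi)s_j+\tfrac18Q_\phi(s). \tag{3}$$
For each $\phi$, the mean of $f_0(\phi)$ over the pairings is zero.

Now take independent signs with means $x_j$, and multiply them all by one further unbiased sign. This exhibits $f_0(\phi)+Q_\phi(x)/8$ as an average of values of $f$. Hence
$$-\operatorname{disc}^-\le f_0(\phi)+\tfrac18Q_\phi(x)\le\operatorname{disc}^+\qquad(x\in[-1,1]^m). \tag{4}$$
Averaging over the pairings and a uniform $\phi$ gives
$$\operatorname{disc}^\pm\ge\tfrac18\,\mathbb E\max_x\big(\pm Q_\phi(x)\big). \tag{5}$$

Define $r_D,\kappa_D\ge0$ by
$$r_D^2=\tfrac14\mathbb E\,\partial S_D(1,2)^2,\qquad \kappa_D^2=\tfrac14\mathbb E\,\partial K_D(1,2)^2 .$$
Let $D$ be oriented, and let $u,v,w$ be random distinct vertices. Expanding the squares, with $K=K_D$, gives
$$\kappa_D^2=p-2\,\mathbb EK_{uv}K_{uw}=\tfrac13\mathbb E(K_{uv}+K_{vw}+K_{wu})^2\ge\tfrac13\Pr(u,v,w\text{ pairwise adjacent}). \tag{6}$$
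The last step holds because a sum of three signs is odd.

## 3. Tournaments: proof of Theorem 1

Reversing all arcs of $H$ exchanges $\operatorname{disc}^+$ and $\operatorname{disc}^-$, so it suffices to bound $\operatorname{disc}^+$. For $n=2,3$ the mean overlap is half an odd integer, so $\operatorname{disc}^+\ge1/2$. Let $n\ge4$.

For tournaments $\partial S=0$. The matrices $\alpha=\partial K_D/4$ and $\beta=\partial K_H/4$ are independent and skew-symmetric, with entries in $[-1,1]$. We have
$$\tfrac18Q_\phi(x)=2\sum_{j<k}\alpha_{jk}\beta_{\phi j,\phi k}x_jx_k .$$
By (6), each off-diagonal entry of $\alpha$ or $\beta$ has mean square at least $1/12$.

Let $t=\lfloor m/2\rfloor$, $I=[t]$ and $J=[m]\setminus I$. Condition on the pairings and on $\phi|_I$. Choose independent unbiased signs $\epsilon_i$ for $i\in I$. Given these, choose independent signs $\xi^i_{jl}$, for $i\in I$, $j\in J$ and $l\notin\phi(I)$, with conditional means $\epsilon_i\alpha_{ji}\beta_{l,\phi i}$. Put
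$$y_{jl}=\operatorname{sgn}\sum_{i\in I}\xi^i_{jl}.$$
Now reveal $\phi|_J$, independently of all these signs. Set $x_i=\epsilon_i$ on $I$ and $x_j=y_{j,\phi j}$ on $J$.

*Terms inside $I$* have mean zero.

*Terms inside $J$.* Let $j\ne k$ and $l\ne l'$. The pairs $(\xi^i_{jl},\xi^i_{kl'})$ are independent for different $i$. Each consists of two unbiased signs, so its law is determined by their correlation
$$\alpha_{ji}\alpha_{ki}\beta_{l,\phi i}\beta_{l',\phi i}.$$
This is symmetric in $j$ and $k$. Therefore $\mathbb Ey_{jl}y_{kl'}=\mathbb Ey_{kl}y_{jl'}$. The expected contribution of these terms is a multiple of
$$\sum_{j\ne k}\sum_{l\ne l'}\alpha_{jk}\beta_{ll'}\,\mathbb Ey_{jl}y_{kl'},$$
which is zero because $\alpha$ is skew-symmetric.

*Terms between $I$ and $J$.* Given $(\xi^{i'}_{jl})_{i'\in I}$, the mean of $\epsilon_i$ is $\alpha_{ji}\beta_{l,\phi i}\,\xi^i_{jl}$. Hence
$$\mathbb E\,\epsilon_iy_{jl}=\alpha_{ji}\beta_{l,\phi i}\,L/t,\qquad\text{where } L=\mathbb E|\epsilon_1+\dots+\epsilon_t|\ge\sqrt{t/3}.$$
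So each of these $t(m-t)$ terms contributes $2(L/t)\,\mathbb E\alpha_{12}^2\,\mathbb E\beta_{12}^2$ once the conditioning is removed.

Since $m/3\le t\le m/2$ and $m\ge2n/5$, inequality (5) gives
$$\operatorname{disc}^+\ge\frac{2(m-t)\sqrt{t/3}}{144}\ge\frac{m^{3/2}}{432}\ge\frac{n^{3/2}}{2000}.\qquad\square$$

## 4. Dense oriented graphs: proof of Theorem 2

When $\partial S\ne0$, the terms inside $J$ need not cancel. We control them by responding only to the positive spectral part of $W$.

### 4.1 A spectral lemma

We view kernels on cells as operators for the uniform probability measure. Thus
$$(UV)(w,w')=\mathbb E_zU(w,z)V(z,w'),\qquad\langle U,V\rangle=\mathbb E_{w,z}U(w,z)V(w,z).$$
Write $\|U\|^2=\langle U,U\rangle$ and $\|U\|_1=\mathbb E_{w,z}|U(w,z)|$. For symmetric $U$, let $U_+$ be obtained by replacing the negative eigenvalues by zero.

**Lemma 5.** Let $m\ge16$. Let $W$ be any symmetric kernel with $|W|\le1$ that vanishes on pairs of cells sharing a row or a column. Then
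$$\mathbb E_\phi\max_xQ_\phi(x)\ge c\|W_+\|^2m^{3/2}.$$

*Proof.* Put $P=W_+$, $\sigma=\|P\|$ and $\rho=PP$. Since $WW-PP$ is positive semidefinite, $\mathbb E_zP(w,z)^2\le1$ for every $w$. In particular $|\rho|\le1$. The eigenvalues $\lambda$ of $W$ are at most $1$, so
$$\langle W,\rho\rangle=\sum_{\lambda>0}\lambda^3\ge\sum_{\lambda>0}\lambda^4=\|\rho\|^2. \tag{7}$$

Obtain $T$ from $P$ by replacing all entries of modulus greater than $\sqrt m$ by zero, and put $\tilde\rho=TT$. The rows of $P$ and $T$ have mean square at most $1$, and $\rho-\tilde\rho=P(P-T)+(P-T)T$. Therefore
$$|\tilde\rho|\le1,\qquad\|P-T\|_1\le\sigma^2/\sqrt m,\qquad\|\rho-\tilde\rho\|_1\le2\sigma^2/\sqrt m. \tag{8}$$

Let $0<\theta\le1/2$ be a small constant. Define
$$\gamma(w,z)=\arcsin\frac{\theta T(w,z)}{\sqrt m},\qquad e(w,z)=1-\cos\gamma(w,z),\qquad v(w)=m\,\mathbb E_ze(w,z).$$
Then $0\le e(w,z)\le\theta^2T(w,z)^2/m$. Hence $v(w)\le\theta^2$ and $\mathbb E_wv(w)\le\theta^2\sigma^2$.

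**Construction.** Independently for each cell $z$, let $N_z$ be Poisson with mean $1/m$, and let $\xi_z$ be a sum of $N_z$ independent unbiased signs. The characteristic function of $\xi_z$ at $\gamma$ is $\exp((\cos\gamma-1)/m)$. Put
$$Z_w=\sum_z\gamma(w,z)\xi_z,\qquad y_w=\tfrac12\exp(v(w))\sin Z_w\in[-1,1].$$

Independently, choose a uniformly random matching $M$ of $t=\lfloor m/2\rfloor$ cells. Call $z$ *isolated* if $N_z=1$ and $N_{z'}=0$ for all other cells $z'$ in its cross. Call $z$ a *source* if it is isolated and its cross misses $M$.

The sources and $M$ together form a matching. Complete it uniformly at random to a permutation $\phi$. The law of $\phi$ is invariant under column permutations, so $\phi$ is uniform. Place the value $y_w$ on each $w\in M$, the value $\xi_z$ on each source $z$, and $0$ on the other cells of $\phi$. Pairs of sources contribute zero to $\mathbb EQ_\phi$.

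**Pairs within $M$.** Let $\tau(w,w')=m\,\mathbb E_ze(w,z)e(w',z)$. Then $0\le\tau\le1$, and
$$\|\tau\|_1=m\,\mathbb E_z(\mathbb E_we(w,z))^2\le\theta^4\sigma^2/m .$$
The characteristic function gives
$$\mathbb E\cos(Z_w\mp Z_{w'})=\exp\big(-v(w)-v(w')+\tau(w,w')\pm\theta^2\tilde\rho(w,w')\big).$$
So the kernel $Y(w,w')=4\,\mathbb Ey_wy_{w'}$ equals $\exp(\tau)\sinh(\theta^2\tilde\rho)$ entrywise. It follows, again entrywise, that
$$|Y-\theta^2\rho|\le C\big(\tau+\theta^2|\rho-\tilde\rho|+\theta^4|\rho|^2\big).$$
By (7) and (8), for small $\theta$,
$$\langle W,Y\rangle\ge(\theta^2-C\theta^4)\|\rho\|^2-C\theta^2\sigma^2/\sqrt m\ge-C\theta^2\sigma^2/\sqrt m .$$
Since $W$ vanishes on cells sharing a row or a column, pairs within $M$ contribute
$$\frac14\binom t2\Big(\frac m{m-1}\Big)^2\langle W,Y\rangle\ge-C\theta^2\sigma^2m^{3/2}. \tag{9}$$

**A cell of $M$ and a source.** Let $w$ lie outside the cross of $z$. The probability that $M$ contains $w$ and misses this cross is
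$$\frac t{m^2}\Big(\frac{m-t}{m-1}\Big)^2\ge \frac cm .$$
Put $\eta(w,z)=\frac1m\sum_{z'}e(w,z')$, where the sum is over the cross of $z$. By independence,
$$\mathbb E\big[\xi_zy_w\mathbf 1_{z\text{ isolated}}\big]=\frac{\exp(-2+1/m)}{2m}\cdot\frac{\theta T(w,z)}{\sqrt m}\cdot\exp\eta(w,z).$$
We have $0\le\eta\le\theta^2$ and $\|\eta\|_1\le2\theta^2\sigma^2/m$. Using $\langle W,P\rangle=\sigma^2$, (8) and $|T|\le\sqrt m$, we get
$$\mathbb E_{w,z}\big[W(w,z)T(w,z)\exp\eta(w,z)\big]\ge\sigma^2-\frac{\sigma^2}{\sqrt m}-2\sqrt m\,\|\eta\|_1\ge\frac{\sigma^2}2 .$$
Summing over the $m^4$ pairs $(w,z)$, these terms contribute at least $c\theta\sigma^2m^{3/2}$. Add (9) and take $\theta$ sufficiently small. $\square$

**Corollary 6.** For $n\ge32$,
$$\min(\operatorname{disc}^+,\operatorname{disc}^-)\ge c\,\max(\kappa_D\kappa_H-r_Dr_H,\,0)^2\,n^{3/2}.$$

*Proof.* Write $W=U+V$ with $U=\partial K_D\otimes\partial K_H$ and $V=\partial S_D\otimes\partial S_H$. Symmetric matrices are orthogonal to skew-symmetric ones, so $\langle U,V\rangle=0$.

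The spectrum of a real skew-symmetric matrix is invariant under negation. Hence so is the spectrum of the symmetric kernel $U$, and $\|U_+\|=\|U\|/\sqrt2$. Also $\|2U_+-U\|=\|U\|$. Therefore
$$\|W_+\|\,\|U_+\|\ge\langle W,U_+\rangle=\tfrac12\|U\|^2+\tfrac12\langle V,2U_+-U\rangle\ge\tfrac12\|U\|(\|U\|-\|V\|).$$
Thus $\|U\|\le\sqrt2\|W_+\|+\|V\|$. Take root mean squares over the independent pairings. Minkowski's inequality gives
$$\big(2\,\mathbb E\|W_+\|^2\big)^{1/2}\ge4\,\frac{m-1}m(\kappa_D\kappa_H-r_Dr_H).$$
The same holds for $-W$. Now apply Lemma 5 to $\pm W/20$ and use (5). $\square$

### 4.2 The effect of degrees

Define the mean-zero functions
$$x_D(u)=\frac{d^+(u)+d^-(u)}{n-1}-p,\qquad y_D(u)=\frac{d^+(u)-d^-(u)}{n-1},$$
and let $X_D,Y_D$ be their mean squares. Use the same notation for $H$.

**Lemma 7.** If $Y_D-X_D\ge\delta$ and $Y_H-X_H\ge\delta$, where $\delta>0$, then $\operatorname{disc}^\pm\ge c\delta^2n^2-Cn$.

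*Proof.* Put $g(u,v)=x_D(u)x_H(v)+y_D(u)y_H(v)$. By Cauchy–Schwarz,
$$\mathbb Eg^2\ge\big(\sqrt{Y_DY_H}-\sqrt{X_DX_H}\big)^2\ge(Y_D-X_D)(Y_H-X_H)\ge\delta^2 .$$
Take $\phi$ to be the identity, and let $g_j=\sum_{\sigma,\tau}\sigma\tau g(u_j^\sigma,v_j^\tau)$. Then $|g_j|\le8$. Since $g$ has zero row and column sums,
$$\mathbb Eg_j^2=4\Big(\frac n{n-1}\Big)^2\mathbb Eg^2\ge4\delta^2 .$$

Condition a uniform bijection on $u\mapsto v$ and on one other value. The expected number of common arcs at $u$ is then
$$\frac{d^+(u)d^+(v)+d^-(u)d^-(v)}n+O(1)=\frac n2\Big((p+x_D(u))(q+x_H(v))+y_D(u)y_H(v)\Big)+O(1).$$
Arcs that avoid the $j$th pair are unaffected by $s_j$. So, given the $j$th pairs of both pairings, the coefficient $f_j$ in (3) has mean $ng_j/4+O(1)$.

Given the pairings, choose the signs $s_j$ independently with means $\pm\theta g_j$, where $0<\theta\le1/8$. By (3) and $\mathbb E|g_jg_k|\le\mathbb Eg_1^2$,
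$$\pm\mathbb Ef\ge(\theta mn/4-C\theta^2m^2)\,\mathbb Eg_1^2-Cn .$$
Take $\theta$ to be a small constant. $\square$

### 4.3 Completing the proof

By (1), $p,q>1/2$. For random distinct vertices of $D$,
$$\mathbb ES_{uv}S_{uw}=p^2+X_D+O(1/n),\quad\mathbb ES_{uv}S_{wz}=p^2+O(1/n),\quad\mathbb EK_{uv}K_{uw}=Y_D+O(1/n).$$
Consequently
$$r_D^2=p(1-p)-2X_D+O(1/n),\qquad\kappa_D^2=p-2Y_D+O(1/n), \tag{10}$$
and similarly for $H$.

The inequality $S_{uv}S_{vw}S_{uw}\ge S_{uv}(S_{vw}+S_{uw}-1)$ gives Goodman's bound $q(2q-1)-O(1/n)$ for the triangle density of the underlying graph of $H$. With (6) and (10), this yields
$$\kappa_H^2\ge\tfrac13q(2q-1)-O(1/n),\qquad r_H^2\le q(1-q)+O(1/n). \tag{11}$$

Put $\delta=\varepsilon/50$. If Lemma 7 applies we are done, since $n\ge C\varepsilon^{-2}$. Otherwise we may assume by symmetry that $Y_D\le X_D+\delta$. Then (10) gives
$$\kappa_D^2\ge r_D^2+p^2-2\delta-O(1/n)\ge\tfrac15$$
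and
$$r_D^2\le(1-p)(p-2X_D)+O(1/n)\le(1-p)\kappa_D^2+\delta+O(1/n).$$
Combining these with (11) and (1),
$$\kappa_D^2\kappa_H^2-r_D^2r_H^2\ge\kappa_D^2\,q\Big(\frac{2q-1}3-(1-p)(1-q)\Big)-\frac\delta4-O(1/n)\ge\frac\varepsilon{30}-\frac\varepsilon{200}-O(1/n)\ge\frac\varepsilon{40}.$$
All four parameters are bounded, so $\kappa_D\kappa_H-r_Dr_H\ge c\varepsilon$. Corollary 6 now proves Theorem 2. $\square$

## 5. The thresholds are exact: proof of Theorem 3

**Part 3.** Let $D$ be a regular tournament. Let $H$ consist of all arcs from a set of $\lfloor n/2\rfloor$ vertices to its complement. Every cut of $D$ has equally many arcs in each direction, so the overlap is constant.

**A formula for Parts 1 and 2.** Let $H$ have parts $V_0,V_1,V_2$, as equal in size as possible, and all arcs from $V_i$ to $V_j$ for $i<j$. Then $q=2/3+O(1/n)$.

Let $D$ satisfy $d^+(u)=d^-(u)$ for all $u$. With $\zeta=e^{2\pi\mathrm i/3}$, define a Hermitian matrix $M$ by $M_{uv}=\zeta$ if $u\to v$, $M_{uv}=\bar\zeta$ if $v\to u$, and $M_{uv}=1$ otherwise, including on the diagonal.

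Place $D$ on $V(H)$ arbitrarily, and let $e_{ij}$ count its arcs from $V_i$ to $V_j$. Put $F=e_{01}+e_{12}+e_{20}$ and $R=e_{10}+e_{21}+e_{02}$. The degree condition gives
$$e_{01}-e_{10}=e_{12}-e_{21}=e_{20}-e_{02}=(F-R)/3 .$$
So the overlap $e_{01}+e_{12}+e_{02}$ equals $(2F+R)/3$.

Let $z_u=\zeta^{-i}$ for $u\in V_i$. Then $|\sum z_u|\le1$, and
$$z^*Mz=\Big|\sum z_u\Big|^2+\sum_{u\to v}2\operatorname{Re}\big((\zeta-1)\bar z_uz_v\big)=\Big|\sum z_u\Big|^2+3F-3(e(D)-F-R).$$
The mean overlap is $qe(D)/2=e(D)/3+O(n)$. Hence
$$f=\tfrac19z^*Mz+O(n). \tag{12}$$

**Part 1.** Let $3\mid n$, and let $D$ be the balanced blow-up of a cyclic triangle. Then $M$ is positive semidefinite of rank one, so (12) gives $\operatorname{disc}^-=O(n)$.

**Part 2.** Let $s\equiv2\pmod3$ be a prime power. Let $\chi$ be a multiplicative character of order $3$ of $\mathbb F_{s^2}$, with $\chi(0)=0$. Note that $\chi(t^s)=\overline{\chi(t)}$.

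Take a nondegenerate Hermitian form $[\cdot,\cdot]$ on $\mathbb F_{s^2}^3$, linear in its first argument. It has $s^3+1$ isotropic projective points, and no two distinct ones are orthogonal. Choose representatives, one of them called $\infty$, so that $[x,\infty]=1$ for all $x\ne\infty$. The matrix $N_{xy}=\chi([x,y])$ is Hermitian, with zero diagonal and cube roots of unity elsewhere. We claim that
$$N^2=s^3I-s(s-1)N. \tag{13}$$

The diagonal entries agree. Consider an entry $(x,z)$ with $x\ne z$. Rescaling $x$ multiplies both sides by the same factor, so we may assume $[x,z]=1$. The product $\chi([x,y])\chi([y,z])$ does not depend on the representative $y$.

Choose $w$ orthogonal to $x$ and $z$ with $[w,w]=-1$. The isotropic points other than $x$ are represented by $y=\beta x+z+\alpha w$ with $\beta+\beta^s=\alpha^{s+1}$. For such $y$ the product is $\chi(\beta)$.

Given $\beta$, there is one choice of $\alpha$ if $\beta+\beta^s=0$, and there are $s+1$ choices otherwise. The $s-1$ nonzero solutions of $\beta^s=-\beta$ satisfy $\chi(\beta)^2=\chi(\beta)$, so they have $\chi(\beta)=1$. Thus
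$$(N^2)_{xz}=(s+1)\sum_\beta\chi(\beta)-s(s-1)=-s(s-1),$$
which proves (13). It follows that the eigenvalues of $N$ lie in $\{s,-s^2\}$.

Define $D$ on the $n=s^3$ points other than $\infty$, with $x\to y$ exactly when $N_{xy}=\zeta$. The $(x,\infty)$ entry of (13) says that
$$\sum_{y\ne\infty}N_{xy}=-s(s-1).$$
Taking imaginary parts gives $d^+(x)=d^-(x)$. Taking real parts gives $d^+(x)+d^-(x)=\frac23(n-1+s(s-1))$, so $p\to2/3$.

Finally, $M-I$ is a principal submatrix of $N$, so $z^*Mz\le(s+1)n$ for the vector $z$ in (12). Hence $\operatorname{disc}^+=O(n^{4/3})$. $\square$

## 6. The product bound: proof of Theorem 4

The useful entries of $W$ may be concentrated in a small rectangle of cells, which contains few cells of a uniform $\phi$. The next lemma overcomes this by conditioning $\phi$ to have more cells in the rectangle.

Put $B=\operatorname{disc}^++\operatorname{disc}^-$ and $\psi(t)=\min(t,\sqrt t)$. For fixed pairings let
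$$F(\phi)=\operatorname{disc}^+-f_0(\phi),\qquad\Lambda=\mathbb E_\phi F(\phi).$$
By (4), for all $x\in[-1,1]^m$,
$$0\le F(\phi)\le B,\qquad Q_\phi(x)\le8F(\phi),\qquad|Q_\phi(x)|\le8B. \tag{14}$$

**Lemma 8.** Fix the pairings and a rectangle $R=I\times J\subseteq[m]^2$. Let $k=\min(|I|,|J|)$, and suppose $\mu=|I||J|/m\ge8$. For $w\in R$, let $\delta(w)$ be the proportion of $z\in R$ with $W(w,z)\ne0$. Put $h(t)=\mathbb E_{w\in R}\,\psi(t\delta(w))$. Then
$$\Lambda B\ge ck^2h(\mu)^2 .$$

*Proof.* If $B=0$, then $W=0$ by (14), so assume $B>0$.

Let $X=|\phi\cap R|$. It is hypergeometric with mean $\mu$, variance at most $\mu$ and largest value $k$. Put $G(t)=\mathbb E(F\mid X=t)$.

The function $F$ is a linear combination of indicators that $\phi$ contains at most two given cells. If $X=t$, the four blocks determined by $I$ and $J$ contain $t$, $|I|-t$, $|J|-t$ and $m-|I|-|J|+t$ cells of $\phi$. By symmetry within the blocks, $G$ therefore agrees with a polynomial of degree at most two on the range of $X$.

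**Step 1.** We show that for $t\ge2$ in the range of $X$,
$$G(t)\le16Bt^2/k^2\quad\Longrightarrow\quad G(t)B\ge ck^2h(t)^2. \tag{15}$$

Given $X=t$, the set $\phi\cap R$ is a uniform matching of size $t$ in $R$. Choose $t_1=\lfloor t/2\rfloor$ of its cells at random as sources, and place independent unbiased signs $\epsilon_z$ on them. Let $R'$ be $R$ with the crosses of the sources removed. For $w\in R'$ put
$$y_w=\operatorname{sgn}\sum_{z\text{ source}}\epsilon_zW(w,z).$$
Place $\theta y_w$ on each other cell $w$ of $\phi\cap R$, where $0\le\theta\le1$. Place $0$ on the cells outside $R$. Pairs of sources contribute zero to $\mathbb EQ_\phi$.

Given the sources and their signs, the other cells of $\phi\cap R$ form a uniform matching of size $t-t_1$ in $R'$. Apply the last inequality of (14) to a uniform matching of size $k-t_1$ in $R'$ carrying the values $y_w$, with zeros elsewhere. It shows that the average of $W(w,w')y_wy_{w'}$ over two-cell matchings in $R'$ has modulus at most $8B/\binom{k-t_1}2$. So pairs of non-sources contribute at least $-8\theta^2Bt^2/k^2$.

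It remains to treat the mixed pairs. A random non-source $w$ of $\phi\cap R$ is uniform in $R$. Given $w$, the sources form a uniform matching in $R$ outside the cross of $w$. Let $Y$ count the sources $z$ with $W(w,z)\ne0$. Conditionally on $w$,
$$\nu:=\mathbb EY\ge t\delta(w)/3,\qquad\mathbb EY^2\le\nu+4\nu^2 .$$
The second bound holds because $k\ge8$, so the probability that two given cells are both sources is at most four times the product of their probabilities. By (2),
$$\mathbb E\sqrt Y\ge\nu/\sqrt{1+4\nu}\ge c\,\psi(t\delta(w)).$$
Since $W$ is integer-valued, $\mathbb E_\epsilon|\sum_z\epsilon_zW(w,z)|\ge\sqrt{Y/3}$. Hence the mixed pairs contribute at least $c\theta th(t)$.

By (14), we conclude that
$$G(t)\ge c\theta th(t)-\theta^2Bt^2/k^2 .$$
Taking $\theta=\frac k{4t}\sqrt{G(t)/B}\le1$ proves (15). If $G(t)=0$, let $\theta\to0$ instead.

**Step 2.** By Chebyshev's inequality, $|X-\mu|\le\mu/2$ with probability at least $1/2$. So some value $t_0\ge\mu/2$ of $X$ has $G(t_0)\le2\Lambda$.

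Let $t$ be the least integer in $[t_0,k]$ with $G(t)\le16Bt^2/k^2$. It exists because $k$ qualifies. We claim that
$$G(t)\le2G(t_0)\,t/t_0. \tag{16}$$
This is clear if $t=t_0$. Otherwise $G(t_0)\le B$ forces $t_0<k/4$. Then $\mu<k/2$, so $|I|,|J|<m/2$ and $0$ is in the range of $X$.

Interpolate $G$ at $0,t_0,k$. For $t_0\le u\le k$ the coefficient of $G(0)\ge0$ is nonpositive, so
$$G(u)\le G(t_0)\frac{u(k-u)}{t_0(k-t_0)}+G(k)\frac{u(u-t_0)}{k(k-t_0)}\le G(t_0)\frac u{t_0}+B\frac{u^2}{k^2}.$$
At $u=t-1$, the minimality of $t$ gives $15B(t-1)/k^2<G(t_0)/t_0$. Taking $u=t$ now gives (16).

From the definition of $\psi$ we have $h(t)^2\ge(t/t_0)h(t_0)^2$ and $h(t_0)\ge h(\mu)/2$. Combining these with (15) and (16) proves the lemma. $\square$

To find a suitable rectangle, let $\Gamma_D$ be the graph on $[m]$ whose edges are the pairs $jk$ with $\partial S_D(j,k)\ne0$.

**Lemma 9.** If $a\ge16/n$, then with probability at least $c$ the pairing satisfies one of the following:

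* (I) $e(\Gamma_D)\ge cam^2$;
* (II) some set $J\subseteq[m]$ with $|J|\ge cam$ spans at least $c|J|^2$ edges of $\Gamma_D$.

*Proof.* Complementing the underlying graph only changes the sign of $\partial S$. So we may work with a graph $G$ of density $a\le1/2$ and adjacency matrix $S$. Note that $n\ge32$.

Two given vertices $u,u'$ lie in two different pairs with probability at least $1/2$. Given this, their partners $v,v'$ are uniform distinct vertices outside $\{u,u'\}$. The corresponding entry of $\partial S$ is
$$\pm(S_{uu'}-S_{vu'}-S_{uv'}+S_{vv'}).$$
Let $L$ be the set of vertices with fewer than $n/8$ non-neighbours.

Suppose $|L|<an/4$. Then at least half of the edges $uu'$ of $G$ avoid $L$. For such an edge, both $vu'$ and $uv'$ are non-edges with conditional probability at least $(n/8)(n/8-1)/n^2>1/100$. In that event the entry is nonzero. Each edge of $\Gamma_D$ is counted at most four times, so $\mathbb Ee(\Gamma_D)\ge ce(G)$. Since $e(\Gamma_D)\le e(G)$ always, (I) holds with probability at least $c$.

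Suppose $|L|\ge an/4\ge4$, and let $u,u'\in L$ be distinct. The conditional probability that $vu'$ and $uv'$ are edges and $vv'$ is not is at least
$$1-\frac{n}{4(n-2)}-\frac{n(n-1)}{2(n-2)(n-3)}>\frac1{10}.$$
Again the entry is then nonzero. Let $J$ index the pairs that meet $L$, so that $(|L|-1)/2\le|J|\le|L|$. The number of edges of $\Gamma_D$ inside $J$ has mean at least $c|L|^2$ and never exceeds $|L|^2$. So (II) holds with probability at least $c$. $\square$

**Proof of Theorem 4.** We may assume $\operatorname{disc}^+\le\operatorname{disc}^-$. Otherwise replace $f,W$ by $-f,-W$, which affects neither lemma. Thus $B\le2\operatorname{disc}^-$.

Write $j\to k$ if $jk\in E(\Gamma_D)$ and $\partial S_D(j,k)\,\partial K_D(j,k)\ge0$. By skew-symmetry, each edge receives at least one direction. Do the same in $\Gamma_H$. Then
$$j\to k\text{ and }l\to l'\quad\Longrightarrow\quad W\big((j,l),(k,l')\big)\ne0, \tag{17}$$
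because the two summands of $W$ cannot cancel. The same holds with both arrows reversed.

*The case $abn\ge C$.* The variable $\Lambda$ is nonnegative and has mean $\operatorname{disc}^+$ over the pairings. With probability at least $c$, both pairings satisfy the conclusion of Lemma 9. So we can fix such pairings with $\Lambda\le C\operatorname{disc}^+$. It suffices to show that $\Lambda B\ge c\,ab\min(a,b)^2m^3$.

Suppose first that both pairings satisfy (I). Take $R=[m]^2$. By (17), $\mathbb E_w\delta(w)\ge cab$. Since $\psi(m\delta)\ge\delta\sqrt m$ for $0\le\delta\le1$, Lemma 8 gives $\Lambda B\ge ca^2b^2m^3$, which is enough.

Otherwise we may assume that the pairing of $H$ satisfies (II), with a set $J$. Within $J$, at least $c|J|$ vertices have out-degree at least $cbm$. The same is true for in-degrees.

In both cases (I) and (II), $\Gamma_D$ has a subgraph of average degree at least $cam$. It therefore has a subgraph of minimum degree at least $cam$; call its vertex set $I$. Within $I$, either at least half of the vertices have out-degree at least $cam$, or at least half have in-degree at least $cam$.

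Take $R=I\times J$. By (17), a proportion at least $c$ of its cells $w$ satisfy $|R|\delta(w)\ge cabm^2$, that is, $\mu\delta(w)\ge cabm$. As $abn\ge C$, this gives $\mu\ge8$ and $h(\mu)\ge c\sqrt{abm}$. Also $\min(|I|,|J|)\ge c\min(a,b)m$. Lemma 8 now gives the required bound. Since $\min(a,b)\ge ab$, the bound $c(ab)^3n^3$ follows as well.

*The case $abn<C$.* From $\mathbb E(\operatorname{disc}^+-f)(\operatorname{disc}^-+f)\ge0$ we get $\operatorname{disc}^+\operatorname{disc}^-\ge\mathbb Ef^2$. Lemma 9 gives $\mathbb Ee(\Gamma_D)\ge ca^2m^2$ and $\mathbb Ee(\Gamma_H)\ge cb^2m^2$. Parseval's identity applied to (3), together with (17), yields
$$\mathbb Ef^2\ge\frac{\mathbb Ee(\Gamma_D)\,\mathbb Ee(\Gamma_H)}{64\,m(m-1)}\ge c(abn)^2\ge c(abn)^3 .\qquad\square$$

Finally, we show that the exponents cannot be improved.

**Proposition 10.** Let $n=N\ell$ with $N\ge3$ odd and $\ell\ge2$. Let $k\le n/4$ be a positive integer with $k\ge\ell\log(en/k)$. Then there are oriented graphs of order $n$, with densities $p=\Theta(1/\ell)$ and $q=\Theta(k/n)$ both at most $1/2$, such that
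$$\operatorname{disc}^+\operatorname{disc}^-\le Cpq^3n^3\log(1/q).$$
The same bound holds for their underlying graphs.

*Proof.* Start with a regular tournament on $N$ vertices. Replace each vertex by a set of size $\ell$. Replace each arc by an independent uniformly random perfect matching with the same direction. Call the result $D$. Let $H$ consist of all arcs from a $k$-set to its complement.

If $Y\subseteq V(D)$ is mapped onto this $k$-set, the overlap is $(N-1)k/2-e_D(Y)$. For the underlying graphs it is twice this.

The variable $e_D(Y)$ is a sum of independent hypergeometric variables, and its mean lies in $[k^2/(2\ell)-k/2,\;k^2/(2\ell)]$. Such sums obey the usual Chernoff bounds, because a hypergeometric moment generating function is at most the corresponding binomial one [5].

Put $L=k\log(en/k)$, so that $\binom nk\le e^L$ and $k\le L\le k^2/\ell$. A union bound gives a choice of $D$ for which every $k$-set $Y$ satisfies
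$$\Big|e_D(Y)-\frac{k^2}{2\ell}\Big|\le C\Big(\sqrt{k^2L/\ell}+L\Big)\le C\sqrt{k^2L/\ell}.$$
Both discrepancies are then at most $C\sqrt{k^3\log(en/k)/\ell}$, as required. $\square$

We have not determined whether the logarithm in Proposition 10 is necessary, or the true order of the product when $abn<C$. We also do not know whether the boundary of region (1) is exact between the points $(2/3,2/3)$ and $(1,1/2)$.
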